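\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pred}[1]{#1\mathord{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[A Short Proof of the Balanced Theorem for Trees]
{A Short Proof of the Balanced Baumgartner-Hajnal-Todorcevic Theorem for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Brodsky's extension to trees
of the Balanced Baumgartner-Hajnal-Todorcevic Theorem:
\begin{main}
If $\kappa$ is an infinite regular cardinal, $\xi$ is an ordinal with $2^{|\xi|}<\kappa$,
and $k<\omega$, then every non-$(2^{<\kappa})$-special tree $T$ satisfies
\[
T\to(\kappa+\xi)^2_k.
\]
\end{main}
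The proof uses no elementary submodels, stationary sets, or pressing-down arguments.
It consists of pigeonhole arguments for one kind of chain,
followed by a single ramification of length~$\kappa$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Background}

\subsection{Partition Relations for Cardinals and Trees}

For an infinite regular cardinal $\kappa$, the Erd\H os-Rado Theorem \cite{ER,EHMR} gives
$(2^{<\kappa})^+\to(\kappa+1)^2_\mu$ for all $\mu<\kappa$.
With finitely many colours one can find longer homogeneous sets.
Following a two-colour result of Shelah~\cite[Theorem~6.1]{Sh73},
Baumgartner, Hajnal and Todorcevic~\cite[Theorem~3.1]{BHT} proved that
\[
\left(2^{<\kappa}\right)^+\to(\kappa+\xi)^2_k
\qquad\text{whenever $2^{|\xi|}<\kappa$ and $k<\omega$.}
\]

A tree is \emph{$\nu$-special} if at most $\nu$ antichains suffice to cover it.
The cardinal $\nu^+$ is a tree that is not $\nu$-special,
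and Todorcevic~\cite{To85} discovered that several partition theorems for $\nu^+$
depend on this property alone.
In particular, he proved the case $k=2$ of the following theorem.
The general case is due to Brodsky~\cite{Br}.

\begin{theorem}[Main Theorem]\label{main}
If $\kappa$ is an infinite regular cardinal, $\xi$ is an ordinal with $2^{|\xi|}<\kappa$,
and $k<\omega$, then every non-$(2^{<\kappa})$-special tree $T$ satisfies
\[
T\to(\kappa+\xi)^2_k.
\]
\end{theorem}

Our purpose is to prove Theorem~\ref{main} directly from the definitions.
Taking $T=(2^{<\kappa})^+$ then gives a short proof of the theorem for cardinals as well.

\subsection{Earlier Proofs and Motivation}

The proof for cardinals in~\cite{BHT}, presented also in~\cite[Section~4]{HL},
obtains the two parts of the homogeneous set from two different sources.
The part of type $\kappa$ comes from a hierarchy of ideals,
built from elementary submodels by repeated reflection.
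The part of type $\xi$ comes from small configurations called \emph{good sets}.
To carry out this argument on a tree, Brodsky~\cite{Br} develops stationary subtrees
and tree-indexed systems of submodels,
and uses Todorcevic's theorems on pressing down and on nodes of large cofinality.
For cardinals and finite $\xi$ there is another argument, due to Shelah~\cite{Sh03},
which uses normal filters and compactness.

We will obtain both parts from one kind of chain, which we call a \emph{stack}.
A stack is built from blocks in the same way as a good set,
but there are $\kappa$ blocks,
and the colour between a node and the later blocks need only be \emph{eventually} constant.
This is enough to give homogeneous chains of type $\kappa$ in several colours at once.
At the same time, a stack has at most $\kappa$ nodes,
so a recursion of length $\kappa$ can take care of all of them
while looking at fewer than $\kappa$ nodes in each step.
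Such a step has at most $2^{<\kappa}$ possible outcomes.
As a result, the only ideal we need is that of the $(2^{<\kappa})$-special sets.

Several ideas are taken from earlier work.
Besides the model for the definition of a stack,
we owe to~\cite{BHT} the count of colour patterns in Lemma~\ref{two-stacks},
and the plan of stabilizing a finite family of combinations of colours
before choosing a maximal one
(cf.~\cite[Lemmas~3.8 and~3.9]{BHT}, their versions for trees in~\cite{Br},
and~\cite[Lemma~1.1]{Sh03}).
The final recursion is a form of the ramification method of Erd\H os and Rado \cite{ER,EHMR},
in which each step selects a whole stack rather than one node.

\section{Notation}

A \emph{tree} is a partial order $(T,<_T)$ in which each set
$\pred t=\{s\in T:s<_Tt\}$ is well-ordered.
We place no restriction on its height or width.
For $A,B\subseteq T$, the expression $A<_TB$ says that each node of $A$ is below each node of $B$.

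For a subset $X$ of a partial order $P$, let $[X]^2$ be the set of two-element chains in $X$.
Given $c:[P]^2\to k$, a chain $X$ is \emph{$i$-homogeneous}
if every member of $[X]^2$ has colour~$i$.
The relation $P\to(\alpha)^2_k$ asserts that each such $c$ admits
a chain of order-type $\alpha$ that is $i$-homogeneous for some $i<k$.
The relation $P\to(\alpha)^1_\mu$ is the analogous statement for colourings of points with $\mu$ colours.
As in~\cite{Br}, for a colouring $c:[T]^2\to k$ we put
\[
c_i(t)=\{s\in\pred t : c\{s,t\}=i\}.
\]

Throughout, $\kappa$, $\xi$ and $k$ are as in Theorem~\ref{main}, and $\nu=2^{<\kappa}$.
Thus $\xi<\kappa\le\nu$.
A subset of a tree will be called \emph{special} if it is a union of at most $\nu$ antichains.
Clearly a union of at most $\nu$ special sets is special.

\section{From Trees to Partial Orders}

Before turning to the proof, we recall how the Main Theorem extends to partial orders.
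Nothing in the later sections depends on this one.

\begin{corollary}[\cite{Br}]
Every partial order $P$ with $P\to(\nu)^1_\nu$ satisfies $P\to(\kappa+\xi)^2_k$.
\end{corollary}

\begin{proof}
Let $T$ consist of the well-ordered chains in $P$ that have a largest element,
ordered by end-extension.
Todorcevic~\cite[Theorem~9]{To85} proved that if $P\to(\nu)^1_\nu$,
then this tree is not $\nu$-special.
The map $\max:T\to P$ is strictly increasing.
Pull a given colouring of $[P]^2$ back along this map, apply Theorem~\ref{main},
and take the image of the resulting chain.
\end{proof}

\section{Stacks}

From now on, fix a tree $T$ and a colouring $c:[T]^2\to k$.

\begin{definition}
We define \emph{$K$-stacks}, for sets of colours $K\subseteq k$, by recursion on $|K|$.
An $\emptyset$-stack is a one-element subset of $T$.
For $K\ne\emptyset$, a $K$-stack is a set of the form $A=\bigcup_{\alpha<\kappa}A_\alpha$
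where, for some $i\in K$:
\begin{enumerate}
\item[(S1)] each $A_\alpha$ is a $(K\setminus\{i\})$-stack;
\item[(S2)] $A_\beta<_TA_\alpha$ whenever $\beta<\alpha<\kappa$;
\item[(S3)] for every $x\in A$ there is $\delta(x)<\kappa$ such that
$x\in c_i(y)$ whenever $\delta(x)\le\alpha<\kappa$ and $y\in A_\alpha$.
\end{enumerate}
Having chosen such a representation of $A$,
we call the sets $A_\alpha$ its \emph{blocks} and $i$ its \emph{outer colour}.
\end{definition}

By induction, every stack is a nonempty chain of cardinality at most $\kappa$.
We first check that stacks survive partitions into fewer than $\kappa$ pieces:

\begin{lemma}[cf.~{\cite[Lemma~3.7]{BHT}}]\label{pigeonhole}
If $A$ is a $K$-stack and $f$ is a function on $A$ with fewer than $\kappa$ values,
then $f$ is constant on some $K$-stack $A'\subseteq A$.
\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $K=\emptyset$ being trivial.
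Let $A$ have blocks $A_\alpha$ and outer colour $i$.
Each $A_\alpha$ includes a $(K\setminus\{i\})$-stack $A'_\alpha$ on which $f$ is constant.
As $\kappa$ is regular, the constant is the same for all $\alpha$ in some unbounded $I\subseteq\kappa$.
Enumerating $I$ in increasing order shows that $A'=\bigcup_{\alpha\in I}A'_\alpha$ is a $K$-stack.
\end{proof}

Which homogeneous chains can we find inside a stack?
The two parts of the next lemma will supply the two parts of a chain of type $\kappa+\xi$.

\begin{lemma}[cf.~{\cite[Lemmas~3.4--3.7]{BHT}}]\label{inside}
Let $A$ be a $K$-stack.
\begin{enumerate}
\item For each $j\in K$ there is a $j$-homogeneous chain $W\subseteq A$ of order-type $\kappa$.
\item There is $Z\subseteq A$, with $|Z|\le|\xi|^{|K|}$, such that for every $g:Z\to k$,
either $g$ takes a value outside $K$,
or for some $j\in K$ the set $g^{-1}\{j\}$ includes a $j$-homogeneous chain of order-type $\xi$.
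\end{enumerate}
\end{lemma}

\begin{proof}
Again we use induction on $|K|$.

\emph{Base case.}
If $K=\emptyset$, then (1) is vacuous and $Z=A$ satisfies (2).

\emph{Induction step.}
Let $A$ have blocks $A_\alpha$ and outer colour $i$.
Given any sets $Z_\alpha\subseteq A_\alpha$ ($\alpha<\kappa$), each of size less than $\kappa$,
there is an increasing sequence $\langle\alpha_\eta:\eta<\kappa\rangle$ in $\kappa$ such that
\begin{equation}\tag{$*$}\label{thin}
c\{x,y\}=i\quad\text{whenever $x\in Z_{\alpha_\zeta}$, $y\in Z_{\alpha_\eta}$ and $\zeta<\eta<\kappa$.}
\end{equation}
Indeed, by regularity we can choose $\alpha_\eta<\kappa$ above all the earlier $\alpha_\zeta$
and above $\delta(x)$ for all $x\in\bigcup_{\zeta<\eta}Z_{\alpha_\zeta}$.

For (1) with $j\ne i$, apply the induction hypothesis to $A_0$.
For $j=i$, take each $Z_\alpha$ to be a singleton and let $W=\bigcup_{\eta<\kappa}Z_{\alpha_\eta}$.

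For (2), take $Z_\alpha\subseteq A_\alpha$ as given by the induction hypothesis,
so that $|Z_\alpha|\le|\xi|^{|K|-1}<\kappa$, and let
\[
Z=\bigcup_{\eta<\xi}Z_{\alpha_\eta}.
\]
Then $|Z|\le|\xi|^{|K|}$.
Suppose that $g:Z\to k$ takes all its values in $K$.
If $g$ omits the value $i$ on $Z_{\alpha_\eta}$ for some $\eta<\xi$,
then it maps $Z_{\alpha_\eta}$ into $K\setminus\{i\}$,
and the choice of $Z_{\alpha_\eta}$ provides the required chain.
Otherwise, pick $y_\eta\in Z_{\alpha_\eta}$ with $g(y_\eta)=i$ for each $\eta<\xi$.
By (S2) and~\eqref{thin}, these nodes form an $i$-homogeneous chain of order-type $\xi$.
\end{proof}

It follows that two $K$-stacks, one above the other,
yield either the chain we want or a large set in a new colour:

\begin{lemma}\label{two-stacks}
Suppose that $c$ has no homogeneous chain of order-type $\kappa+\xi$.
If $A<_TB$ are $K$-stacks, then there are $t\in B$ and $i\in k\setminus K$
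such that $A\cap c_i(t)$ includes a $K$-stack.
\end{lemma}

\begin{proof}
Choose $Z\subseteq B$ by Lemma~\ref{inside}(2).
Each $x\in A$ determines a function $g_x:Z\to k$, given by $g_x(t)=c\{x,t\}$.
The number of functions from $Z$ to $k$ is finite if $\xi$ is finite,
and is at most $2^{|\xi|}$ otherwise.
In both cases it is less than $\kappa$.
By Lemma~\ref{pigeonhole}, there are a $K$-stack $A'\subseteq A$ and a function $g$
such that $g_x=g$ for all $x\in A'$.

If $g(t)=i\notin K$ for some $t\in Z$, then $A'\subseteq A\cap c_i(t)$, as required.
If not, there are $j\in K$ and a $j$-homogeneous chain $Y\subseteq g^{-1}\{j\}$ of order-type $\xi$.
Lemma~\ref{inside}(1) gives a $j$-homogeneous chain $W\subseteq A'$ of order-type $\kappa$.
We have $W<_TY$, and $c\{x,y\}=g(y)=j$ for all $x\in W$ and $y\in Y$.
So $W\cup Y$ is homogeneous of order-type $\kappa+\xi$, contrary to our assumption.
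\end{proof}

\section{Proof of the Main Theorem}

Suppose, towards a contradiction, that $T$ is not special
and that $c$ has no homogeneous chain of order-type $\kappa+\xi$.

\begin{definition}
For $S\subseteq T$, let
\[
\Sigma(S)=\{K\subseteq k: S\cap\pred t\text{ includes a $K$-stack for some }t\in S\}.
\]
\end{definition}

The family $\Sigma(S)$ is finite, and $D\subseteq S$ implies $\Sigma(D)\subseteq\Sigma(S)$.
Fix a non-special $S\subseteq T$ with $|\Sigma(S)|$ as small as possible.
Since $S$ is not an antichain, we have $\emptyset\in\Sigma(S)$,
so we can also fix $K\in\Sigma(S)$ that is maximal under inclusion.
By the choice of $S$,
\begin{equation}\tag{$**$}\label{minimal}
\text{every $D\subseteq S$ with $K\notin\Sigma(D)$ is special.}
\end{equation}

We will contradict the maximality of $K$ by building a stack with one more colour.
The following lemma provides one block at a time.

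\begin{lemma}\label{step}
For every $R\subseteq S$ there are a set $R'\subseteq R$, with $R\setminus R'$ special,
and $K$-stacks $A(t)$ for $t\in R'$, such that for all $s,t\in R'$:
\begin{enumerate}
\item $A(t)\subseteq R\cap\pred t$;
\item if $s<_Tt$, then $A(s)=A(t)$;
\item $A(t)\cap c_i(t)$ includes a $K$-stack for some $i\in k\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of all $r\in T$ such that $R\cap\pred r$ includes a $K$-stack,
and choose one such stack $C_r$ for each $r\in U$.
Then $K\notin\Sigma(R\setminus U)$, so $R\setminus U$ is special by~\eqref{minimal}.

For $t\in R\cap U$, let $r(t)$ be the least node $r\le_Tt$ belonging to $U$,
and put $A(t)=C_{r(t)}$.
If $s<_Tt$ both belong to $R\cap U$, then $r(t)\le_Ts$, and hence $r(s)=r(t)$.
So (1) and (2) hold on all of $R\cap U$.

Let $D$ be the set of $t\in R\cap U$ for which (3) fails.
Suppose that $D$ includes a $K$-stack $B$.
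As $B$ is a chain, (2) shows that $A(t)$ is the same stack $A$ for all $t\in B$,
and (1) shows that $A<_TB$.
By Lemma~\ref{two-stacks}, some $t\in B$ satisfies (3), which is impossible.
Thus $K\notin\Sigma(D)$, and $D$ is special by~\eqref{minimal}.
We may therefore take $R'=(R\cap U)\setminus D$.
\end{proof}

We now iterate Lemma~\ref{step}.
For each $K$-stack $A$, fix a surjection $e_A:\kappa\to A$.
We define by recursion a decreasing sequence $\langle S_\alpha:\alpha\le\kappa\rangle$ of subsets of $S$,
together with $K$-stacks $A_\alpha(t)\subseteq S\cap\pred t$ for $\alpha<\kappa$ and $t\in S_{\alpha+1}$.
Begin with $S_0=S$, and take intersections at limit stages.

Suppose that $\alpha<\kappa$ and that we have reached $S_\alpha$.
For each $t\in S_\alpha$, the stacks $A_\beta(t)$ for $\beta<\alpha$ are already defined and lie below $t$.
So we can define the \emph{pattern} $p_\alpha(t):\alpha\times\alpha\to k$ by
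\[
p_\alpha(t)(\beta,\gamma)=c\bigl\{e_{A_\beta(t)}(\gamma),\,t\bigr\}.
\]
Partition $S_\alpha$ into classes according to the value of $p_\alpha$,
and apply Lemma~\ref{step} separately to each class $R$.
Let $S_{\alpha+1}$ be the union of the resulting sets $R'$,
and for $t\in R'$ let $A_\alpha(t)$ be the stack that the lemma assigns to $t$.
This completes the recursion.

At stage $\alpha$ there are at most $k^{|\alpha\times\alpha|}\le\nu$ classes,
so $S_\alpha\setminus S_{\alpha+1}$ is special.
Since $\kappa\le\nu$, the set
\[
S\setminus S_\kappa=\bigcup_{\alpha<\kappa}\left(S_\alpha\setminus S_{\alpha+1}\right)
\]
is special too.
But $S$ is not special, so we can fix a node $t\in S_\kappa$.

\begin{claim}
Suppose that $\beta<\alpha<\kappa$ and $y\in A_\alpha(t)$.
Then $A_\beta(t)\subseteq\pred y$.
Moreover, if $x=e_{A_\beta(t)}(\gamma)$ for some $\gamma<\alpha$, then $c\{x,y\}=c\{x,t\}$.
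\end{claim}

\begin{proof}
By Lemma~\ref{step}(1), we have $y<_Tt$, $y\in S_\alpha$, and $p_\alpha(y)=p_\alpha(t)$.
Restricting these patterns to $\beta\times\beta$ gives $p_\beta(y)=p_\beta(t)$,
so $y$ and $t$ were in the same class $R$ at stage $\beta$.
Both belong to $S_{\beta+1}$, and hence to $R'$.
By Lemma~\ref{step}(2), it follows that $A_\beta(t)=A_\beta(y)\subseteq\pred y$.
In particular $x=e_{A_\beta(y)}(\gamma)$, and so
\[
c\{x,y\}=p_\alpha(y)(\beta,\gamma)=p_\alpha(t)(\beta,\gamma)=c\{x,t\}.\qedhere
\]
\end{proof}

For each $\alpha<\kappa$, use Lemma~\ref{step}(3) to choose a colour $i_\alpha\in k\setminus K$
and a $K$-stack
\[
B_\alpha\subseteq A_\alpha(t)\cap c_{i_\alpha}(t).
\]
There is a colour $i\in k\setminus K$ for which $I=\{\alpha<\kappa:i_\alpha=i\}$ is unbounded in $\kappa$.
We verify that $B=\bigcup_{\alpha\in I}B_\alpha$,
with its blocks listed in increasing order of index,
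is a $(K\cup\{i\})$-stack with outer colour $i$.

Condition (S1) holds by the choice of the $B_\alpha$,
and (S2) follows from the first assertion of the Claim.
For (S3), let $x\in B_\beta$ with $\beta\in I$,
and choose $\gamma<\kappa$ such that $x=e_{A_\beta(t)}(\gamma)$.
Whenever $\alpha\in I$ exceeds both $\beta$ and $\gamma$, and $y\in B_\alpha$,
the Claim gives $x<_Ty$ and
\[
c\{x,y\}=c\{x,t\}=i.
\]

Since $B\subseteq S\cap\pred t$ and $t\in S$, we conclude that $K\cup\{i\}\in\Sigma(S)$.
This contradicts the maximality of $K$, and Theorem~\ref{main} is proved.
\qed

\end{document}
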